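\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\P}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ep}{\epsilon}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{A global Torelli theorem for the Aspinwall--Morrison threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Each member of the Aspinwall--Morrison family of Calabi--Yau threefolds is
shown to be determined, within the family, by its polarized integral Hodge
structure together with its cup product modulo five. For the universal
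covers, the polarized integral Hodge structure alone suffices. No parameter
values are excluded.
\end{abstract}

\maketitle

\section*{Introduction}

Let $Y_t$, for $t\in B=\{t\in\C: t^5\neq1\}$, be the Calabi--Yau threefolds
of Aspinwall and Morrison~\cite{am}, and let $Z_t$ be their universal covers
(see Section~\ref{periods}). The result of this paper is

\begin{theorem}\label{main}
Let $s,t$ be any two points of $B$.
\begin{itemize}
\item Every Hodge isometry
$H^3(Z_s,\Z)_{\rm free}\to H^3(Z_t,\Z)_{\rm free}$ is induced by an
isomorphism $Z_s\to Z_t$. Such an isometry exists if and only if $s^5=t^5$.
\item Let $\phi:H^3(Y_s,\Z)\to H^3(Y_t,\Z)$ be a Hodge isometry whose
reduction modulo five extends to an isomorphism of graded rings
\[H^*(Y_s,\Z/5)\cong H^*(Y_t,\Z/5).\]
Then $s=t$, and modulo torsion $\phi$ is induced by an automorphism of $Y_t$.
\end{itemize}
\end{theorem}

The hypothesis of the second statement is topological. It holds for every
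Hodge isometry induced by a homotopy equivalence.

Szendr\H oi~\cite{sz} proved that, for $\xi=e^{2\pi i/5}$, the five fibres
$Y_{\xi^jt}$ share their rational polarized Hodge structure, although they
are pairwise non-isomorphic for general~$t$. Theorem~\ref{main} gives
cohomological data which separate these fibres for all $t\ne0$, and which
separate all other pairs of fibres too. Addington and Tighe~\cite{at} showed
that the five integral Hodge structures differ for very general $t$, even
without their polarizations. For the mirror quintic, which has the same
rational variation of Hodge structure, Usui~\cite{usui} proved a generic
Torelli theorem; see also~\cite{hk}. Filip~\cite{filip} proved that the
period map of this variation is injective modulo the monodromy group. That
group has infinite index in ${\rm Sp}(4,\Z)$, and Addington and Tighe raise
the question whether a stronger Torelli theorem holds for $Y_t$, for $Z_t$
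or for the mirror quintic. The first statement of Theorem~\ref{main} answers
this for $Z_t$, the ``quintic twin mirror'' of~\cite{dm}: as a function of
$t^5$, its period map is injective modulo the whole of ${\rm Sp}(4,\Z)$.

The proof is a reduction theory. We single out a class in $H^3(Z_t,\Z)$ by
asking that its $(3,0)$-part be as small as possible, subject to a bound on
its $(2,1)$-part. This class turns out to be a vanishing cycle, either of the
nodal fibre or of the fibre at infinity (Theorem~\ref{least}). Hodge
isometries have to respect it, and $t^5$ can then be read off from a ratio of
periods. The argument rests on an explicit approximation to the period matrix
(Proposition~\ref{model}), deduced from the maximum principle and a table of
values. To pass to $Y_t$ we go through the universal cover, as
Horikawa~\cite{horikawa} did for Enriques surfaces. The cup product modulo
five recovers the lattice of the cover (Proposition~\ref{transfer}).

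We have not been able to remove the hypothesis on cup products, so the
following remains open.

\begin{conjecture}
If $H^3(Y_s,\Z)_{\rm free}$ and $H^3(Y_t,\Z)_{\rm free}$ are Hodge isometric,
then $s=t$.
\end{conjecture}

To prove this by our method, one would have to redo the reduction theory for
five sublattices of index $25$ and compare the results. The mirror quintic
corresponds to a further sublattice and is not treated here either.

\vspace{0.1in}

\noindent
{\bf Notation and conventions} \ A Hodge isometry is an isomorphism of groups
respecting intersection forms and Hodge structures. Homology and cohomology
are identified by Poincar\'e duality, and the subscript ``free'' means the
quotient by torsion. We put $c=5/2\pi$, and write $O^*(x)$ for a complex
number of modulus at most $x$. Decimal values of constants are rounded.

\section{The family and its periods}\label{periods}

Let $Q_t\subset\P^4$ be the quintic $\sum z_j^5=5t\prod z_j$. Let
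\[g_1={\rm diag}(1,\xi,\xi^2,\xi^3,\xi^4),\qquad
g_2={\rm diag}(1,\xi,\xi^3,\xi,1),\]
let $g_3$ permute the coordinates cyclically, and put
$H=\langle g_1,g_2\rangle$, $G=\langle g_1,g_2,g_3\rangle$ and
$K=G/H\cong\Z/5$. The following facts are in~\cite[Sections 1--3]{sz}. The
quotient $Q_t/H$ has ten singular points of type $\frac15(1,1,3)$. Its
crepant resolution $Z_t$ has a divisor $\P^2\cup{\mathbb F}_3$ over each of
them, is simply connected, and has $b_3=4$. The group $K$ acts freely on
$Z_t$, with quotient $\pi:Z_t\to Y_t$, and it acts trivially on
$V_t=H^3(Z_t,\Z)_{\rm free}$. The map $g={\rm diag}(\xi^{-1},1,1,1,1)$ induces
an isomorphism $Z_t\to Z_{\xi t}$. The permutation $z_j\mapsto z_{2j}$ acts on
$Z_t$ and $Y_t$; being odd, it acts by $-1$ on three-forms and so on $V_t$.

We call the isometries $\pm g_*^j:V_t\to V_{\xi^jt}$ {\it geometric}. They are
induced by isomorphisms, and they allow us to work over the sector
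\[\cS=\{t\in B: |\arg t|\le\pi/5\}\ni0.\]
We trivialize $V_t$ over $\cS$ cut along $[0,1)$.

Put $t=e^{-2\pi iw/5}$ and $z=t^{-5}$, so that $|\re w|\le\frac12$ on $\cS$.
The function
\[\gamma(n)=\frac{\Gamma(1+5n)}{5^{5n}\Gamma(1+n)^5}
=\prod_{k=1}^4\frac{\Gamma(n+k/5)}{\Gamma(k/5)\Gamma(n+1)}\]
is a product of beta integrals. Thus $\gamma(n)=\int X^nd\mu$, where
$X=e^{-2\pi\ell}$ and $\mu$ is a probability measure on $\{\ell\ge0\}$. For a
polynomial $P(x)$ of degree at most three and $|t|\ge1$, let
\begin{equation}\label{outer}
\Pi_t(P)=\sum_{n\ge0}z^nP\Big(w+\frac1{2\pi i}\frac d{dn}\Big)\gamma(n)
=\int\frac{P(w+i\ell)}{1-zX}\,d\mu .
\end{equation}
Let $\Lambda$ be the lattice of those $P$ which are integer-valued. It
contains the constant $\one$ and
\[\delta=(x^3+5x)/6,\qquad \delta^\pm=\delta(x\pm1),\qquad \ep=(x^3-x)/6.\]
The form
\[\langle P,Q\rangle=P'''Q-P''Q'+P'Q''-PQ'''-\tfrac56(P'''Q''-P''Q''')\]
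is translation invariant and unimodular on $\Lambda$, and
$\langle\delta,P\rangle=P(0)$.

We use the computation of Candelas, de la Ossa, Green and
Parkes~\cite{cogp}, which in this basis reads as follows. The periods of the
$g$-invariant three-form, which is $t$ times the usual residue, are the
functions $\Pi_t(P)$. The function $\Pi_t(\delta)$ is holomorphic and zero at
$t=1$, and the monodromy about that point is $P\mapsto P\pm5P(0)\delta$.

\begin{lemma}\label{lattice}
After rescaling the three-form by a constant, periods identify $V_t$ with
$\Lambda$, the intersection form with $\pm\langle\ ,\ \rangle$, and each
vanishing sphere at $t=1$ with $\pm\delta$.
\end{lemma}
\begin{proof} Compare~\cite{dm}. For $|t|>1$ the map $g_*$ acts by
$P(x)\mapsto P(x+1)$. Together with the monodromy about $1$ it acts
irreducibly, so the intersection form is a multiple of $\langle\ ,\ \rangle$.
The $125$ nodes of $Q_1$ give five nodes on $Z_1$. These are permuted
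transitively by the diagonal symmetries of $Q_t$, which preserve the
three-form and so act trivially on $V_t$. Hence the five vanishing spheres
have the same class up to sign, and we scale it to be $\delta$. By the
Picard--Lefschetz formula, the multiple is $\pm1$. Now $V_t$ contains the
translates of $\delta$, which span $\Lambda$, and both lattices are
unimodular.
\end{proof}

The first three cumulants of $\mu$ are $y_0$, $\frac56$ and $6\kappa$, where
$y_0=c\log5=1.28075$ and $\kappa=5\zeta(3)/\pi^3=0.19384$. So
\begin{equation}\label{split}
\Pi_t(P)=\big(P-\tfrac5{12}P''-i\kappa P'''\big)(w+iy_0)
+\int P(w+i\ell)\frac{zX}{1-zX}\,d\mu .
\end{equation}
The remainder is controlled by the following moments, for $j=0,1,2,3$:
\begin{equation}\label{moments}
\begin{aligned}
\textstyle\int\ell^jX\,d\mu&=0.03840,\ 0.00997,\ 0.00386,\ 0.00198,\\
\textstyle\int\ell^jX(1-X)^{-1}d\mu&=0.07073,\ 0.01282,\ 0.00435,\ 0.00211.
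\end{aligned}
\end{equation}

Next, $\Pi_t(\ep)$ is the sum of the residues of
$\pi i\gamma(n)e^{2\pi iwn}/(8\sin^4\pi n)$ at $n=0,1,\ldots$. The
corresponding Mellin--Barnes integral converges for $|\re w|<2$. Close its
contour to the left and use $\delta+\ep=\ep(x+1)+\ep(x-1)$. For $|t|\le1$
this gives
\begin{equation}\label{inner}
i\Pi_t(\ep)=\sum_{n\ge1}\omega_n\sin\frac{4\pi n}5\,t^n,\qquad
i\Pi_t(\delta+2\ep)=\sum_{n\ge1}\omega_n\sin\frac{2\pi n}5\,t^n,
\end{equation}
with $\omega_n=5^n\Gamma(n/5)^5/(40\pi^4\Gamma(n))$. For $\arg t\ge0$, the
periods of the basis $\ep(x+j)$, $-1\le j\le2$, of $\Lambda$ are
$\Pi_{\xi^{-j}t}(\ep)$. The case $\arg t\le0$ follows from the symmetry
\begin{equation}\label{conj}
\Pi_{\bar t}(P(-x))=\overline{\Pi_t(P)}.
\end{equation}
By \eqref{inner}, $\Pi_t(\delta)$ is a constant multiple of $tA(t)$, where
$A(t)=\sum c_nt^{n-1}$ has
\[(c_1,\ldots,c_5)=(1,\,-1.4602,\,0.4979,\,-0.0219,\,0),\qquad
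c_{n+5}=\frac{n^4c_n}{(n+1)\cdots(n+4)}.\]
Summing the terms with $n\ge4$, we get for $|t|\le1$
\begin{equation}\label{A}
A(t)=(1-0.9175t)(1-0.5427t)+O^*(0.27|t|^3).
\end{equation}

\begin{lemma}\label{neighbour}
Let $0\ne t\in\cS$, with $\arg t\ge0$ or $|t|\ge1$. Then
$|\Pi_t(\delta^+)|\ge|\Pi_t(\delta)|$. Equality holds only on the edge
$\arg t=\pi/5$, and there $g_*^{-1}$ takes $\delta^+$ to $\delta$.
\end{lemma}
\begin{proof}
For $P=\delta$, the first term of \eqref{split} is
\[C(w)=\tfrac16(w+0.027i)(w+0.759i)(w+3.057i).\]
By \eqref{moments}, the remainder is at most
\[|z|\,(0.0118|w|^3+0.0065|w|^2+0.0612|w|+0.0111),\]
which is at most $0.21|zC(w)|$ when $|w|\ge\frac12$ and $\im w\ge0$. The period
of $\delta^+$ is obtained by replacing $w$ with $w+1$, so it does not vanish
for $|t|\ge1$. If moreover $0\le\re w\le\frac12$, then with $q=\im w+0.03$
\[|C(w)/C(w+1)|\le1-(2q^2+\tfrac94)^{-1}<1-0.42|z|,\]
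and the strict inequality follows there.

For $|t|\le1$ and $\arg t\ge0$ we must compare $A(t)$ with $A(\xi^{-1}t)$. By
\eqref{A}, the latter has modulus at least $\sin^2(\pi/5)-0.27>0$. For
$0<t\le1$, taking real parts of the factors gives
\[|A(\xi^{-1}t)|-|A(t)|\ge1.008t-0.451t^2-0.54t^3>0.\]
Hence $\Pi_t(\delta)/\Pi_t(\delta^+)$ is holomorphic on $0<\arg t<\pi/5$ and
continuous up to the boundary. Its modulus is less than $1$ on the real axis,
equals $1$ on the edge by \eqref{conj}, and tends to $1$ at $0$ and $\infty$.
Apply the maximum principle.
\end{proof}

We regard $H^3(Z_t,\C)$ as the space of complex functionals on $\Lambda$. It
carries the Hermitian form
$[\lambda,\lambda]=\im\sum\overline{\lambda(e_j)}\lambda(e_j^*)$, where
$e_j,e_j^*$ is a real symplectic basis. This form is positive on $H^{3,0}$ and
negative on $H^{2,1}$. For $v\in\Lambda$, let $m_t(v)$ and $d_t(v)$ be the
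moduli of the values on $v$ of generators of $H^{3,0}$ and $H^{2,1}$ of norm
$\pm1$. Following usage in physics, we call $m_t(v)$ the {\it mass} of $v$.
Hodge isometries preserve $m$, $d$ and $h=d^2-m^2$. If $\varpi$ is a nowhere
zero holomorphic multiple of $\Pi_t/t$, then
\begin{equation}\label{md}
m_t(v)=|\varpi(v)|/\sqrt N,\qquad d_t(v)=|\varpi'(v)-L\varpi(v)|/\sqrt\Theta,
\end{equation}
where $N=[\varpi,\varpi]$, $L=[\varpi',\varpi]/N$ and
$\Theta=N|L|^2-[\varpi',\varpi']$.

\section{The period matrix}\label{matrix}

Complete $\delta,\ep$ to a symplectic basis by $\delta^*=1+x^2/2$ and
$\ep^*=-x^2/2$. Then $\Lambda$ consists of the elements
\[v=n_1\delta+n_2\ep+l_1\delta^*+l_2\ep^*,\qquad l_j\in\Z,\quad
n_j\in\tfrac12(l_1+l_2)+\Z.\]
Put $u=\Pi(\delta)/\Pi(\ep)$. Wherever $u$ is finite and $u'\ne0$, the plane
$F^2=\langle\Pi,\Pi'\rangle$ has a basis
\[f_1(v)=n_1+i(-\sigma l_1+\beta l_2),\qquad f_2(v)=n_2+i(\beta l_1+\rho l_2),\]
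and $\Pi=\Pi(\ep)(uf_1+f_2)$. Griffiths transversality and the Yukawa
coupling~\cite{cogp} give
\begin{equation}\label{transversal}
d\beta=u\,d\sigma,\qquad d\rho=-u\,d\beta,\qquad
\frac{d\sigma}{dw}\Big(\frac{du}{dw}\Big)^2\Pi(\ep)^2=\frac i{1-z};
\end{equation}
the last constant is found by letting $z\to0$ in \eqref{split}.

Write $u=a+ib=re^{i\theta}$. Let $S,\eta,R$ be the real parts of
$\sigma,\beta,\rho$, and put
\[N=R+2\eta a-Sr^2,\qquad T=S+\eta^2/R,\qquad f=f_1-\eta f_2/R.\]
The Gram matrix of $f_1,f_2$ is
$\left(\begin{smallmatrix}-S&\eta\\ \eta&R\end{smallmatrix}\right)$. Inverting
it, we find
\begin{equation}\label{mh}
m_t^2=\frac{|uf_1+f_2|^2}N,\qquad h_t=\frac{|f|^2}T-\frac{|f_2|^2}R,\qquad
\im f=-Tl_1 .
\end{equation}
Let $\Omega$ be the compact sector $\{|\arg t|\le\pi/5,\ \im w\le0.9\}$,
including $0$ and $1$.

\begin{proposition}\label{model}
The function $u$ maps $\Omega$ conformally onto a region which is star-shaped
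about $u(1)=0$, and on which $r\le0.385$, $a\le0.336$ and $|b|\le0.193$. With
$\log u$ real for $t>1$, we have on $\Omega$
\begin{align*}
\sigma&=-c\log u-0.315-u/4+O^*(0.07),\\
\beta&=\beta_0-cu-u^2/8+O^*(0.14r),&\beta_0&=-0.1301,\\
\rho&=\rho_0+cu^2/2+u^3/12+O^*(0.14r^2),&\rho_0&=0.9578.
\end{align*}
\end{proposition}
\begin{proof}
Put $E=\sigma+c\log u+0.315+u/4$. We estimate $u$ and $E$ on $\partial\Omega$.
By \eqref{conj} the upper half suffices. We cut it into six pieces. Pieces
I and II lie on the edge and are parametrized by $|t|\in[0,1]$. Pieces III--V
continue along the edge, with parameter $\im w\in[0,0.9]$. Piece VI is the arc
$\im w=0.9$, with parameter $\re w$. Table~\ref{values} lists values obtained
by summing \eqref{outer} and \eqref{inner}. (Near $|t|=1$ these are
combinations of alternating series, to which Euler's transformation applies.)

\begin{table}[ht]
\footnotesize
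\centering
$\begin{array}[t]{c|r|r}
|t|&10^4u&10^4E\\ \hline
0&-3820&-206\\
0.1&-3436+274i&-156+32i\\
0.2&-3055+533i&-110+55i\\
0.3&-2677+776i&-70+70i\\
0.4&-2301+999i&-35+79i\\
0.5&-1927+1200i&-5+86i\\
0.6&-1556+1376i&22+92i\\
0.68&-1264+1497i&42+97i\\
0.76&-977+1601i&62+101i\\
0.84&-698+1688i&83+103i\\
0.92&-427+1757i&106+103i\\
1&-168+1811i&129+100i\\ \hline
\re w&&\\ \hline
-0.4&3280+1288i&-17-314i\\
-0.3&3232+963i&-65-234i\\
-0.2&3199+641i&-99-155i\\
-0.1&3179+320i&-119-78i\\
0&3173&-125
\end{array}
\qquad
\begin{array}[t]{c|r|r}
\im w&10^4u&10^4E\\ \hline
0.05&34+1844i&147+94i\\
0.1&239+1871i&165+86i\\
0.15&447+1891i&183+73i\\
0.2&657+1904i&200+57i\\
0.25&867+1910i&215+38i\\
0.3&1076+1911i&227+14i\\
0.375&1387+1901i&239-26i\\
0.45&1693+1879i&242-73i\\
0.525&1991+1849i&235-124i\\
0.6&2281+1811i&217-177i\\
0.675&2561+1767i&189-232i\\
0.75&2832+1719i&151-287i\\
0.825&3093+1668i&103-342i\\
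0.9&3343+1615i&46-395i
\end{array}$
\medskip
\caption{Values on $\partial\Omega$, to within one unit for $u$ and three
for $E$.}
\label{values}
\end{table}

To interpolate, we bound second derivatives. On each piece we write
$u-u_0=F_1/F$ and $\sigma'=J/u'^2$.

On I and II, take $u_0=-2$, and let $F,F_1$ be the two series \eqref{inner}
divided by $\omega_1t\sin(4\pi/5)=1.5381t$. Up to a constant, $\omega_n$ equals
$\prod_{k=1}^4\Gamma(\frac n5)/\Gamma(\frac{n+k}5)$. So
$\omega_n/\omega_1=\int_0^1v^{n-1}d\nu$ for a probability measure $\nu$, whose
first two moments are $0.13167$ and $0.04490$. Thus $F$ and $F_1$ are
\[\frac1{2i\sin(4\pi/5)}\int\Big(\frac{\xi^j}{1-\xi^jvt}
-\frac{\xi^{-j}}{1-\xi^{-j}vt}\Big)d\nu\]
for $j=2$ and $j=1$ respectively. In particular $\re(tF)>0$ for $\re t>0$, so
$u$ is holomorphic on $\Omega$. On the edge $|1-\xi^{-1}vt|\ge\sin(\pi/5)$,
and the other three denominators have modulus at least $1$. Hence
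\[|F'|\le0.2241,\quad |F|\ge1-0.2241|t|,\quad |F''|\le0.153,\quad
|F_1''|\le0.453.\]
By \eqref{transversal}, $J=C_0/((1-t^5)F^2)$ with $|C_0|=0.213$.

On III--VI, take $u_0=1$, $F=\Pi(\ep)$ and $F_1=\Pi(x)$. Then
$J=C_1/((1-z)F^2)$ with $|C_1|=1$. On the edge $z<0$, so for $j\le2$ the $j$th
derivative of $zX/(1-zX)$ has modulus at most $(2\pi)^j|z|X$. On VI the same
holds with an extra factor $1.02$. Now differentiate \eqref{split}, and bound
the integrals by the first line of \eqref{moments}, using Cauchy--Schwarz for
$\int|w+i\ell|X\,d\mu$. For example, at $w=-\frac12$ this yields
$|F|\ge1.316$, $|F'|\le1.465$, $|F''|\le1.667$ and $|F_1''|\le1.381$.

These estimates give the upper bounds in the middle block of
Table~\ref{bounds}.

\begin{table}[ht]
\footnotesize
\centering
$\begin{array}{c|cccccc}
&{\rm I}&{\rm II}&{\rm III}&{\rm IV}&{\rm V}&{\rm VI}\\ \hline
\text{ends at}&0.6&1&0.3&0.525&0.9&0\\
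\text{step }\Delta&0.1&0.08&0.05&0.075&0.075&0.1\\ \hline
|F'/F|&0.29&0.29&1.12&1.05&1.01&0.935\\
|F''/F|&0.198&0.198&1.27&0.96&0.84&0.69\\
|F_1''/F|&0.585&0.585&1.05&0.14&0.032&0.003\\
|J|&0.27&0.27&0.31&0.265&0.187&0.099\\
|J'/J|&3.1&3.1&5.5&3&2.3&1.9\\ \hline
M\le&1.3&1.3&3.6&2.1&1.65&1.25\\
|u'|\ge&0.34&0.275&0.315&0.318&0.278&0.255\\
|u'|\le&0.54&0.45&0.515&0.5&0.455&0.4\\
|u|\ge&0.2&0.178&0.178&0.217&0.27&0.315\\ \hline
\Delta^2|E''|/8\le&0.046&0.045&0.036&0.039&0.0295&0.029
\end{array}$
\medskip
\caption{Bounds on the six pieces.}
\label{bounds}
\end{table}

Let $M=\max|u''|$ on a piece. Between two consecutive nodes, $u'$ is within
$M\Delta/2$ of the difference quotient, and $u$ is within $M\Delta^2/8$ of its
linear interpolation. Insert these bounds in
\[u''=F_1''/F-2u'F'/F-(u-u_0)F''/F\]
and solve for $M$. This gives the third block of Table~\ref{bounds}. The last
line then follows from
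\[|E''|\le\frac{|J|}{|u'|^2}\Big(\Big|\frac{J'}J\Big|+\frac{2M}{|u'|}\Big)
+c\Big(\frac M{|u|}+\frac{|u'|^2}{|u|^2}\Big)+\frac M4 .\]
Adding the values at the nodes, we get $|E|\le0.07$ on $\partial\Omega$. The
bounds on $r$, $a$ and $b$ follow in the same way.

Each chord of the polygon in Table~\ref{values} makes an angle of more than
$34^\circ$ with the radial direction, while $u'$ deviates from the chord by
less than $14^\circ$. So $\arg u$ is strictly monotone on $\partial\Omega$
and makes one turn. By the argument principle, $u$ is conformal onto a
star-shaped region.

By \eqref{transversal}, the only singularity of $d\sigma$ on $\Omega$ is a
simple pole at $t=1$, and $\sigma\to+\infty$ as $t$ decreases to $1$.
Monodromy changes $\sigma$ by $\pm5i$. Hence $E$ is holomorphic on $\Omega$,
and $|E|\le0.07$ throughout. The formulae for $\beta$ and $\rho$ follow on
integrating \eqref{transversal} by parts along the segment from $0$ to $u$.
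The constants come from the values $\Pi(\one)=1.07073$, $i\Pi(\ep)=1.29357$
and $\Pi(\ep^*)=1.23900$ at $t=1$, given by \eqref{split} and \eqref{moments}.
\end{proof}

\begin{lemma}\label{crude}
On $\Omega\setminus\{1\}$ we have $d_t(\delta)>2m_t(\delta)>0$, and
\begin{gather*}
R\ge0.936,\quad |\tfrac12\pm i\rho|>1,\quad |\beta|<\tfrac12,\quad
\re(\beta+cu)<0,\\
N\le1,\qquad T\ge-c\log r-0.391 .
\end{gather*}
\end{lemma}
\begin{proof}
We have $\beta=\beta_0-cu+O^*(0.189r)$ and $\rho=\rho_0+cu^2/2+O^*(0.173r^2)$.
So $0.936\le R\le1.043$ and $|\im\rho|\le0.085$. Also $|\beta_0-cu|\le0.425$.
This gives the first line. Next, $S\ge0.29$ and $r\le|a|+0.193$, whence
$N\le0.958+0.334|a|-0.93a^2<1$. For $a\ge0$ we have $|\eta|\ge0.0935+0.606a$,
so $\eta^2/R-a/4\ge-0.006$. This is trivial for $a\le0$, and it gives the bound
on $T$. Finally $r^2S\le0.091$, so that $N\ge0.46$ and $r^2T\le0.131$. By
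\eqref{mh}, $d_t(\delta)^2/m_t(\delta)^2=1+N/(r^2T)>4$.
\end{proof}

\section{Classes of least mass}\label{reduction}

Cover $\cS$ by the regions
\[U_0=\{|t|\le0.4\},\quad U_1=\{|t|\ge0.4,\ \im w\le\tfrac38\},\quad
U_\infty=\{\im w\ge\tfrac38\}.\]
Let $W$ be the set of $t\in U_\infty$ with $m_t(\one)\le m_t(\delta)$. Put
$v_t=\one$ for $t\in W$ and $v_t=\delta$ otherwise, and let $m(t)=m_t(v_t)$.

\begin{theorem}\label{least}
Let $s,t\in\cS$ with $m(s)\le m(t)$, and let $\phi:V_s\to V_t$ be a Hodge
isometry. After composing $\phi$ with a geometric isometry, either
$s,t\in\Omega$ and $\phi(\delta)=\delta$, or $s,t\in W$ and $\phi(\one)=\one$.
\end{theorem}

We first record estimates on the three regions. The proof is then divided
into three Lemmas, according to the position of $t$.

\vspace{0.05in}\noindent{\it The region $U_0$.}
By \eqref{conj} we may take $\arg t\ge0$. By \eqref{inner}, the rule
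$\Pi_t(\xi v)=\Pi_{\xi t}(v)$ makes $\Lambda$ a free $\Z[\xi]$-module on $\ep$.
It is also free on $\delta=(\xi+\xi^{-1}-1)\ep$, the factor being a unit. For
$v=\lambda\delta$, let $\lambda_n$ be the conjugate of $\lambda$ under
$\xi\mapsto\xi^n$. We can take
\[\varpi(v)=\sum_{5\nmid n} c_n\lambda_nt^{n-1}.\]
We have $\langle\delta,\xi\delta\rangle=-1$ and
$\langle\delta,\xi^2\delta\rangle=2$. It follows that the functionals
$\lambda_1,\ldots,\lambda_4$ are orthogonal, with norms $1/0.17961$,
$-1/1.99192$, $1/1.99192$, $-1/0.17961$. On $U_0$, with derivatives taken in
$t$, the series now give
\begin{equation}\label{U0}
\begin{gathered}
|L|\le0.2|t|,\qquad 1.03-0.1|t|\le\sqrt\Theta\le1.035,\\
|A(t)|\le1-0.9|t|,\qquad |A'(t)|\le1.461-0.7|t|.
\end{gathered}
\end{equation}
In particular $d_t(\delta)\le1.42$ by \eqref{md}.

\vspace{0.05in}\noindent{\it The region $U_1$.}
Here $r\le0.253$ and $a\le0.142$. By the maximum principle it is enough to
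see this on the edges, where it follows from the two tables, and on the two
bounding arcs, where it follows from \eqref{inner} and \eqref{split}. By
Proposition~\ref{model} and Lemma~\ref{crude}, treating the two signs of $a$
separately,
\begin{equation}\label{U1}
\begin{gathered}
\beta=\beta_0-cu+O^*(0.173r),\qquad -0.287\le\eta\le0.116,\qquad
\eta a\ge-0.041,\\
S\ge0.67,\qquad T\ge0.7,\qquad r^2T\le0.061,\qquad N\ge0.79.
\end{gathered}
\end{equation}
In particular $d_t(\delta)^2=1/T+r^2/N<1.52$.

\vspace{0.05in}\noindent{\it The region $U_\infty$.}
Take $\varpi=\Pi/\Pi(\one)$. By \eqref{outer} this is an average of
$P(w+i\ell)$ against a complex measure of total mass one, so
\[\varpi(P)=P(\tau)-\kappa_2P''(\tau)-i\kappa_3P''',\]
where
\[\tau=w+iy_0+\frac{0.2464z}{2\pi i}+\cdots,\quad
\kappa_2=\frac5{12}+\frac{0.184z}{4\pi^2}+\cdots,\quad
\kappa_3=\kappa+\frac{0.368z}{8\pi^3}+\cdots.\]
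For $\im w\ge\frac38$ we have $|z|<0.095$. The terms involving $z$ in these
series are then at most $0.004$, $0.0005$ and $0.0002$. Likewise
$|d\tau/dw-1|\le0.03$, $|d\kappa_2/d\tau|\le0.0032$ and
$|d\kappa_3/d\tau|\le0.0011$. We use $\tau$ as coordinate, and put
$y=\im\tau\ge1.65$.

A hat will denote the result of replacing $\kappa_2,\kappa_3$ by the constants
$\frac5{12},\kappa$. With $\hat T=y^3/3-\kappa$, one computes
\[\hat N=\tfrac23y^3+\kappa,\qquad \hat L=-iy^2/\hat N,\qquad
\hat\Theta=y\hat T/\hat N.\]
Put $n=P'''$ and $e=P''(\re\tau)$. Expanding $P$ about $\re\tau$ turns
\eqref{md} into
\begin{equation}\label{dhat}
\hat d(P)^2=\frac y{\hat T\hat N}\big(e\hat N+y\re\hat\varpi(P)\big)^2
+\frac{\hat T}{\hat Ny^3}\big(n\hat N+\im\hat\varpi(P)\big)^2 .
\end{equation}
By the bounds above, $N,L,\Theta$ are within $0.002$, $0.003$, $0.016$ of
$\hat N,\hat L,\hat\Theta$. So if $|n|,|e|\le2$ and $|\varpi(P)|\le1$, then
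\begin{equation}\label{errors}
|\hat\varpi(P)-\varpi(P)|\le0.003,\qquad
|\hat d(P)-d_t(P)|\le0.012\,d_t(P)+0.026 .
\end{equation}
These errors carry a factor $|z|$. They decay exponentially in $y$, and are
at most a quarter as large for $y\ge2$.

We have $|\varpi(\delta)|\le0.39\sqrt{\hat N}<1$ for $y\le2$, and
$|\varpi(\delta)|>1$ for $\im w\ge0.9$. So if $t\in U_\infty\setminus W$, then
$t\in\Omega$ and $y\le2.19$. In this case \eqref{dhat} gives
$\hat d(\delta)\le1.43$, and $\hat d(\delta)\le1.3$ if $y\le2$. If $t\in W$,
then $y>2$ and $\hat d(\one)^2/\hat m(\one)^2=y^3/\hat T<3.25$. Altogether,
\begin{equation}\label{source}
d_t(v_t)\le1.45\ \text{ on }\cS,\qquad
0<d_t(\one)<2m_t(\one)<1\ \text{ on }W.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{least}]
Let $v=\phi(v_s)$. Then $v\ne0$, $m_t(v)\le m(t)$ and $d_t(v)\le1.45$. Call $v$
{\it standard} if a geometric isometry takes it to $\delta$ over a point of
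$\Omega$, or to $\one$ over a point of $W$.

\begin{lemma} If $t\in U_0$, then $v$ is standard. \end{lemma}
\begin{proof}
Write $v=\lambda\delta$ and $\|\lambda\|=\max|\lambda_n|$. By \eqref{md} and
\eqref{U0}, we have $|\varpi(v)|\le|A(t)|\le1-0.9|t|$ and
$|\varpi'(v)|\le1.56$. Hence
\begin{align*}
1.46|\lambda_2|-0.42\|\lambda\|&\le|\varpi'(v)|\le1.56,\\
|\lambda_1|-0.09\|\lambda\|&\le|\varpi(v)-t\varpi'(v)|\le1.27,
\end{align*}
and so $\|\lambda\|\le1.5$. The only integers of $\Q(\sqrt5)$ with both
conjugates in $(0,2.25]$ are $1$ and $2$, and $2$ is prime in $\Z[\xi]$. Thus
$\lambda\bar\lambda=1$ and $\lambda=\pm\xi^j$.

It follows that $\pm g_*^jv=\delta$, and it remains to show $\xi^jt\in\cS$. We
know that $|A(\xi^jt)|\le|A(t)|$, and may assume $t\ne0$. If
$|\arg\xi^jt|\ge2\pi/5$, then \eqref{A} gives $|A(\xi^jt)|\ge1-0.5|t|$, which
is too large. This leaves $j=0$ and $j=-1$. As $\xi^{-1}\delta=\delta^+$, the
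latter case is settled by Lemma~\ref{neighbour}.
\end{proof}

\begin{lemma} If $t\in U_\infty$, then $v$ is standard. \end{lemma}
\begin{proof}
We have $|\varpi(v)|\le\min(1,|\varpi(\delta)|)$. Suppose first that
$|n|,|e|\le2$. Then \eqref{errors} gives
\[|\hat\varpi(v)|\le\min\big(1.003,\ 0.43\sqrt{\hat N}\big),\qquad
\hat d(v)^2\le2.25,\]
and so $|n|<1.85$ and $|e|<1.15$ by \eqref{dhat}. The same argument applies to
real multiples $\lambda v$ with $0<\lambda\le1$, so the supposition always
holds. Up to sign there are three cases.

If $n=e=0$, then $v$ is linear. The bound $|\varpi(v)|\le1$ forces
$v=\pm\one$, and then $t\in W$.

If $n=0$ and $e=1$, then $\hat\varpi(v)=\frac12(\tau-j)^2+\frac{11}{24}+k$ with
$j\in\frac12+\Z$ and $k\in\Z$. For $k\le0$, its modulus is at least
$y^2/2-\frac{11}{24}>0.43\sqrt{\hat N}$. For $k\ge1$, its real part is at
least $\max(\frac{35}{24}-y^2/2,\,-1.003)$. The first term of \eqref{dhat}
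then exceeds $2.36$, the worst case being $y=2.219$. So this case does not
occur.

If $n=1$, write $v=\delta(x-j)+l(x-j)+k$ with $j,k,l\in\Z$. Then
$e=\re\tau-j$, so $|j|\le1$, and
\[\hat\varpi(v)=k+e\big(\tfrac{e^2}6+\tfrac5{12}+l-\tfrac{y^2}2\big)
+i\big(y\big(\tfrac{e^2}2+\tfrac5{12}+l-\tfrac{y^2}6\big)-\kappa\big).\]
The second term of \eqref{dhat} shows that $y\le2.4$. If $l\le-1$, then
\[-\im\hat\varpi(v)\ge y^3/6-0.078y+\kappa>0.43\sqrt{\hat N}.\]
If $l\ge1$, then $\im\hat\varpi(v)>1.03$ for $y\le2.3$. For $2.3\le y\le2.4$ it
is positive, so $\hat d(v)^2>\hat T\hat N/y^3>2.6$. Hence $l=0$.

Let $p=\varpi(\delta(x-j))$. By Lemma~\ref{neighbour} and \eqref{conj},
\[|p+k|\le|\varpi(\delta)|\le|p|.\]
If $k=0$, equality holds and $v$ is standard. Otherwise $k\re p\le-k^2/2$. By
symmetry let $e\ge0$. Then $k\ge1$ and $e\ge0.99/(y^2-\frac56)$, so
\[\hat d(v)^2\ge\frac y{\hat T\hat N}
\Big(y+\frac{0.99(y^3/6+5y/12+\kappa)}{y^2-5/6}\Big)^2
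+\frac{\hat T}{\hat Ny^3}\Big(\frac{y^3}2+\frac{5y}{12}\Big)^2 .\]
On $[1.65,2.4]$ the right side exceeds $2.37$, its minimum being near
$y=2.06$. This is a contradiction.
\end{proof}

\begin{lemma} If $t\in U_1$, then $v$ is standard. \end{lemma}
\begin{proof}
Unless indicated otherwise, all quantities are evaluated at $t$ and $v$. If
$v_s=\one$, then $h<1$ by \eqref{source}. If $v_s=\delta$, then
$|u(s)|^2\le m(s)^2\le r^2/0.79$ and $h=1/T(s)$. By Lemma~\ref{crude}, in both
cases
\begin{equation}\label{hbound}
h\le\max\big(1,\ (-c\log r-0.485)^{-1}\big)\le1.65 .
\end{equation}
The bound on the mass reads $|uf+(1+\eta u/R)f_2|\le r$. With \eqref{mh} and
\eqref{U1}, it gives
\[0.956|f_2|\le0.253+\sqrt{0.061(1.65+|f_2|^2/0.936)}.\]
Thus $|f_2|<0.64$ and $|f_2|^2/R<0.44$. Since $l_1^2T\le h+|f_2|^2/R$, we get
$|l_1|\le1$. If $l_1=0$, then $|n_2+i\rho l_2|<0.64$ forces $v=\pm\delta$.

So let $l_1=1$. As $R-|\eta|>0.64$ and $|\im\beta|<0.2$, we have $l_2=0$ and
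$n_2=\pm\frac12$. By \eqref{conj} we may take $n_2=-\frac12$. Since
$\delta^+=\frac32\delta-\frac12\ep+\delta^*$, this means that
$v=\delta^++k\delta$ with $k\in\Z$. Write
\[-\tfrac12+i\beta_0=ir_0e^{i\theta_0},\qquad r_0=0.5166,\quad
\theta_0=\tfrac\pi2+0.2546,\qquad \psi=\theta-\theta_0 .\]
By Proposition~\ref{model},
\begin{equation}\label{ff}
\begin{aligned}
f_1&=k-c\psi+\varepsilon-iS,\qquad
|\varepsilon-0.0474+b/4|\le0.07,\\
f_2/u&=i(r_0e^{-i\psi}/r-c)+O^*(0.173),
\end{aligned}
\end{equation}
with $\varepsilon$ real. Put $\alpha=f_1+f_2/u-k$, so that the bound on the
mass becomes $|\alpha+k|\le1$. As $S\ge0.67$, the imaginary part of this shows
that $\cos\psi>0$. Continuing across the cut if necessary, which adds $2\pi$
to $\theta$ and $5$ to $k$, we may assume $|\psi|<\pi/2$. Then $b\ge-0.064$,
so $-0.071\le\varepsilon\le0.134$.

We claim that $|\alpha|\ge1$. If $\theta\le\pi$, then $\arg t\ge0$ and
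$\alpha=\Pi(\delta^+)/\Pi(\delta)$, so this is Lemma~\ref{neighbour}. If
$\theta>\pi$, then $1.316<\psi<\pi/2$, $b<0$ and
$S\ge-c\log r-0.385+0.24r$. Now \eqref{ff} gives $\re\alpha>1.1$ for
$r\le0.2$, while $\re\alpha>0.59$ and $\im\alpha<-0.87$ for $r\ge0.2$. So
$|\alpha|>1$ in this case. If $k=0$, we are therefore in the case of equality
in Lemma~\ref{neighbour}, and $v$ is standard.

Suppose that $k\ne0$. Then $k\re\alpha\le-k^2/2$. On the other hand
\[\re\alpha=(r_0/r)\sin\psi-c\psi+O^*(0.31),\]
and the main term has the sign of $\psi$. So $k\psi<0$. From
$\eta=\beta_0+cr\sin(\psi+0.2546)+O^*(0.173r)$ we get
\[-0.131-0.21|\psi|\le\eta\le0.21|\psi|.\]
Also $0<-\re f_2/R<0.69$. For either sign of $k$, it follows from \eqref{ff}
that $|\re f|\ge0.83+0.65|\psi|$. By \eqref{mh},
\[h=\frac{(\re f)^2}T+T-\frac{|f_2|^2}R\ge1.66+1.3|\psi|-\frac{|f_2|^2}R .\]
Comparison with \eqref{hbound} gives $|\psi|\le\frac13$. Then $|f_2|\le r_0$ by
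\eqref{ff}, so $h\ge1.37+1.3|\psi|$. However, $b\le0.193$ implies
$r\le0.193/\cos(0.255+|\psi|)$. For $|\psi|\le\frac13$, \eqref{hbound} then gives
$h\le1.26+0.7|\psi|$; by convexity it is enough to check this at the two
endpoints. This contradiction proves the Lemma.
\end{proof}

Thus $v$ is standard. The ratio $d/m$ is greater than $2$ for $\delta$ over
$\Omega$ by Lemma~\ref{crude}, and less than $2$ for $\one$ over $W$ by
\eqref{source}. So $v$ is of the same kind as $v_s$, which proves
Theorem~\ref{least}.
\end{proof}

\section{Cup products modulo five}\label{cup}

In this section we drop the index $t$.

\begin{proposition}\label{transfer}
The image of $\pi_*:H^3(Z,\Z)\to H^3(Y,\Z)$ consists of the classes whose
reduction modulo five has zero product with
$H^1(Y,\Z/5)\cup H^2(Y,\Z/5)$.
\end{proposition}
\begin{proof}
By Poincar\'e duality, the image is the annihilator of the kernel of $\pi^*$ on
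$H^3(Y,\Q/\Z)$. Let $\chi$ generate $H^1(Y,\Z/5)=H^1(K,\Z/5)$. As
$\pi^*\chi=0$, it is enough to show that the kernel is generated by the images
of classes $\chi\cup q$ with $q\in H^2(Y,\Z/5)$.

Since $Z$ is simply connected, the Cartan--Leray spectral sequence presents
the kernel as an extension of a subgroup of $H^1(K,H^2(Z,\Q/\Z))$ by a quotient
of $H^3(K,\Q/\Z)$. The latter group is generated by the product of $\chi$ with
its Bockstein. In the former, $\chi\cup q$ is represented up to a unit by the
cocycle $g_3\mapsto\frac15\pi^*q$. We show that such cocycles generate, using
the exact sequence
\[0\to H^2(Z,\Z)\otimes\Q/\Z\to H^2(Z,\Q/\Z)\to H^3(Z,\Z)_{\rm tors}\to0 .\]
The group $H^1(K,H^2(Z,\Z)\otimes\Q/\Z)\cong H^2(K,H^2(Z,\Z))$ is generated by
the cocycles $g_3\mapsto\frac15q'$ with $q'\in H^2(Z,\Z)^K$. Every such $q'$
descends to $Y$, because $H^3(K,\Z)=0$. It remains to find $q$ such that the
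integral Bockstein of $\pi^*q$ generates $H^3(Z,\Z)_{\rm tors}$.

Let $Q^0\subset Q$ be the complement of the finitely many points with
nontrivial stabilizer, and put $Z^0=Q^0/H$ and $Y^0=Q^0/G$. The exceptional
divisors have no third homology, so $H^3(Z,\Z)$ embeds in $H^3(Z^0,\Z)$. The
integral cohomology of $Q^0$ is $0$ in degree one, $\Z$ in degree two, and
torsion free in degree three. Hence the torsion of $H^3(Z^0,\Z)$ is the image
of $H^3(H,\Z)\cong\Z/5$. This group is generated by the Bockstein of any
non-abelian central extension of $H$ by $\Z/5$.

The preimage of $G$ in $SL(5,\C)$ is a central extension by $\Z/5$. It has
exponent five: its diagonal elements have fifth roots of unity as entries,
and the fifth power of any other element is its determinant. The lifts of
$g_1$ and $g_3$ do not commute. Now $G$ is the Heisenberg group with centre
$\langle g_1\rangle$, so it has an automorphism exchanging $g_2$ and $g_3$.
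Transporting the extension by this automorphism gives a class in
$H^2(G,\Z/5)$ which is non-abelian over $H$ and zero on all cyclic subgroups.
The induced class on $Y^0$ vanishes on the links of the singular points of
$Q/G$. By Mayer--Vietoris it extends to a class $q$ on $Y$, as required.
\end{proof}

\section{The proof of Theorem~\ref{main}}

The first statement of Theorem~\ref{main} follows from

\begin{theorem}\label{cover}
Every Hodge isometry $\phi:V_s\to V_t$ is geometric.
\end{theorem}
\begin{proof}
We may assume that $s,t\in\cS$ and, inverting $\phi$ if necessary, that
$m(s)\le m(t)$. So we are in one of the two cases of Theorem~\ref{least}. It is
enough to reduce to $s=t$. Indeed, $\phi$ then acts by scalars on $H^{3,0}$ and
$H^{2,1}$. It fixes a class on which neither $m$ nor $d$ vanishes, so both
scalars are $1$.

Suppose that $s,t\in\Omega$ and $\phi(\delta)=\delta$. The functional $f_2$
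spans the annihilator of $\delta$ in $F^2$, so
$f_2^t\circ\phi=\lambda f_2^s$ for some $\lambda\in\C^*$. It maps
$\delta^\perp\subset\Lambda$ onto the lattice $\Z+\Z(\frac12+i\rho)$, with
kernel $\Z\delta$. By Lemma~\ref{crude}, the only shortest vectors of this
lattice are $\pm1=f_2(\pm\ep)$. Hence $\lambda=\pm1$ and
$\phi(\ep)\in\lambda\ep+\Z\delta$.

Next, $\phi(\delta^+)-\delta^+$ lies in $\delta^\perp$. Applying $f_2^t$ shows
that $i(\lambda\beta(s)-\beta(t))$ lies in the lattice. It has modulus less
than $1$, so $\beta(t)=\lambda\beta(s)$. Therefore
$\phi(\delta^*)\in\delta^*+\Q\delta$, and $\langle\ep,\delta^*\rangle=0$ gives
$\phi(\ep)=\lambda\ep$. Thus $u(t)=\lambda u(s)$. As $\re(\beta+cu)$ is negative
at both points, $\lambda=1$. Since $u$ is injective, $s=t$.

Suppose that $s,t\in W$ and $\phi(\one)=\one$. The annihilator of $\one$ in
$F^2$ is spanned by $d\varpi/d\tau$, which maps $\one^\perp$ onto
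$\Z+\Z(\tau-\frac12-d\kappa_2/d\tau)$. As $y>2$, the only shortest vectors are
again $\pm1$. So $\phi(x)=\pm x+j$ with $j\in\Z$, and
$\tau(s)=\pm\tau(t)+j$. Both imaginary parts are positive, so the sign is $+$.
On the half-plane $\im w\ge\frac38$, the function $\tau$ commutes with integer
translations, and it is injective because $\re(d\tau/dw)>0$. Hence
$w(s)=w(t)+j$. Composing with a power of $g_*$, which fixes $\one$, we arrive
at $s=t$.
\end{proof}

Now let $\phi$ be as in the second statement of Theorem~\ref{main}. Identify
$H^3(Y_t,\Q)$ with $V_t\otimes\Q$ by $\pi^*$, which multiplies the intersection
form by five. Let $V_t'\subset V_t$ be the image of $H^3(Y_t,\Z)$. Since $K$
acts trivially on $V_t$, the image of $\pi_*$ corresponds to $5V_t$. By
Proposition~\ref{transfer}, $\phi$ maps $5V_s$ onto $5V_t$. By
Theorem~\ref{cover}, $t=\xi^js$ and $\phi=\pm g_*^j$ modulo torsion, for
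some~$j$.

It remains to exclude $j\not\equiv0\pmod5$. This follows from the theorem of
Addington and Tighe~\cite{at}, but there is also a direct argument. In that
case $g_*^jV_s'=V'_{\xi^js}$. By parallel transport this holds at every point
of $B$, so all powers of $g_*$ preserve the local system $V'$. For real $t$
slightly greater than $1$, the points of $Q_t$ with positive coordinates form
a vanishing sphere, which is invariant under $g_3$. Its image in $Z_t$ is the
full preimage of a lens space in $Y_t$. So $\delta\in V_t'$ by
Lemma~\ref{lattice}. Then $V_t'$ contains all translates of $\delta$, and
$V_t'=V_t$. This is impossible, as the form on $V_t'$ is divisible by five.

Hence $s=t$ and $\phi=\pm1$ modulo torsion. Both signs are realized by
automorphisms of $Y_t$, and Theorem~\ref{main} is proved. \qed

\end{document}
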